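# A short proof of the formula for the largest isosceles set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{iso}(d)$, $g(d)$ and $M(d)$ be the largest sizes of an isosceles set, a two-distance set and a spherical two-distance set in $\mathbb R^d$. Yi recently proved that $\operatorname{iso}(d)=\max\{g(d),M(d)+1,M(d-1)+3\}$ for all $d\ge2$. We give a short, self-contained proof. The main step, a bound for the base of a two-distance pyramid, becomes a direct dimension count and needs no structure theory of extremal two-distance sets. We also recover the values of $\operatorname{iso}(d)$ and the uniqueness of the extremal sets for $9\le d\le22$.

## 1. Introduction

All point sets are finite. A set is *isosceles* if any three of its points determine at most two distances. It is a *two-distance set* if it determines at most two nonzero distances, and it is *spherical* if it lies on a sphere of positive radius.

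Erdős [5] asked for $\operatorname{iso}(2)$ and $\operatorname{iso}(3)$ in 1946. Blokhuis [1] decomposed isosceles sets into two-distance sets and proved $\operatorname{iso}(d)\le\binom{d+2}2$. The values for $d\le8$ are due to Kelly, Croft, Kido and Ionin; see [8, 13]. The best known results are the two main theorems of Yi [13, Theorems 1.4 and 1.1].

**Theorem 1.** *For every $d\ge2$,*
$$\operatorname{iso}(d)=\max\{g(d),\ M(d)+1,\ M(d-1)+3\}.$$

Let $J_d=\{e_i+e_j:1\le i<j\le d+1\}$. This is a spherical two-distance set with $\binom{d+1}2$ points in a hyperplane of $\mathbb R^{d+1}$, which we identify with $\mathbb R^d$.

**Theorem 2.** *We have $\operatorname{iso}(d)=\binom{d+1}2+1$ for $9\le d\le21$, and $\operatorname{iso}(22)=276$. The extremal set is unique up to similarity. It is $J_d$ with its centre for $d\le21$, and the McLaughlin configuration with its centre for $d=22$.*

Yi reports that the formula of Theorem 1 was stated earlier in a note on the forum for Erdős Problem #503 [2]. I have not seen that note, and [13] contains the only complete proof I know.

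**What is new.** The theorems are Yi's, and the contribution here is a simpler proof. As in [13], the crux is that the base of a two-distance pyramid cannot attain Blokhuis' bound.

* Yi proves this by showing that a set attaining the bound is unisolvent for quadratic polynomials. From this he deduces that, apart from two exceptional cases, the two layers of the base are spherical 2-designs. He computes their sizes and eliminates the radii to reach a contradiction. The exceptional cases need Musin's bound and a spectral relative bound [13, §§8–9]. Proposition 6 below proves the same statement by a two-case dimension count. It uses no unisolvence, designs, size formulas or relative bound.
* The reduction to pyramids (Proposition 7) splits off a single piece of the set. This replaces complete decompositions and the classification of their types. The same proposition gives Theorem 2 in a few lines, without the enumeration in [13, §4] or the analysis of eight-dimensional sets in [13, §5].

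Section 2 proves the classical facts we need, so the proof of Theorem 1 quotes no outside result. Theorem 2 relies, as in [13], on known results about two-distance sets, which are stated in Section 6.

## 2. Classical facts

Put $N(n)=\binom{n+2}2$, the dimension of the space of polynomials of degree at most 2 on $\mathbb R^n$. If the nonzero squared distances of $T\subset\mathbb R^n$ lie in $\{a,b\}$, where $0<a<b$, put
$$F(x,y)=(|x-y|^2-a)(|x-y|^2-b).$$
Then
$$F(x,y)=ab\,\delta_{xy}\qquad(x,y\in T).\tag{1}$$

Part (a) of the next lemma is Blokhuis' bound [1], with the proof of Petrov and Pohoata [12]. Part (b) is the argument of Delsarte, Goethals and Seidel [4]. Part (c) is folklore.

**Lemma 3.**

(a) *$g(n)\le N(n)$.*

(b) *On any sphere in $\mathbb R^n$, the functions $F(\cdot,y)$, $y\in\mathbb R^n$, span a space of dimension at most $N(n)-1$. In particular $M(n)\le N(n)-1$.*

(c) *A family of vectors in $\mathbb R^k$ with pairwise negative inner products has at most $k+1$ members.*

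*Proof.* (a) If $|T|>N(n)$, there is a nonzero $c\in\mathbb R^T$ with $\sum_x c_xf(x)=0$ for all polynomials $f$ of degree at most 2. Every monomial of $F$ has degree at most 2 in $x$ or in $y$. Hence $0=\sum_{x,y}c_xc_yF(x,y)=ab\sum_xc_x^2$, a contradiction.

(b) On a sphere, $|x-y|^2$ agrees with an affine function of $x$. So $F(\cdot,y)$ agrees with a polynomial of degree at most 2. One nonzero such polynomial vanishes on the sphere, which gives the dimension bound. If $T$ lies on the sphere, the functions with $y\in T$ are independent by (1).

(c) This is clear for $k=0$. For $z\ne0$, the projections of $x$ and $x'$ to $z^\perp$ have inner product
$$\langle x,x'\rangle-\frac{\langle x,z\rangle\langle x',z\rangle}{|z|^2}.\tag{2}$$
Take $z$ in the family. The projections of the other members still have negative inner products, and induction applies. ∎

A point is *equidistant from $X$* if it has the same distance to all points of $X$. A *module* of $S$ is a subset $X$ with $2\le|X|<|S|$ such that every point of $S\setminus X$ is equidistant from $X$. The next lemma is due to Gallai [6] and Blokhuis [1]. We use the standard vertex-deletion proof; compare [7, 13].

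**Lemma 4.** *An isosceles set with no module is a two-distance set. An isosceles set with a module has a module that is a two-distance set.*

*Proof.* Colour each pair of points by its distance. In an isosceles set, let $W$ be a connected component of the graph of one colour. Then

$(*)$ every point $y$ of the set outside $W$ is equidistant from $W$.

Indeed, if $xx'$ is an edge of that colour in $W$, then neither $yx$ nor $yx'$ has that colour, so they have equal length.

Thus, if $S$ has no module, every colour that occurs forms a connected graph on $S$. Suppose three colours occur. Take a minimal $V\subseteq S$ with $|V|\ge2$ on which all three are connected; clearly $|V|\ge3$. Fix $v\in V$. By minimality one of the three colours, say red, is disconnected on $V'=V\setminus\{v\}$. Call the other two blue and green. By $(*)$, all edges between two given red components of $V'$ have the same colour.

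The point $v$ has a red neighbour in every red component of $V'$, a blue neighbour $y$, and a green neighbour $z$. If $w$ is a red neighbour of $v$ outside the component of $y$, then $yw$ is not red, so the triangle $vyw$ forces it to be blue. Hence all edges of $V'$ leaving the component of $y$ are blue. Likewise, all edges of $V'$ leaving the component of $z$ are green. Whether or not these components coincide, some edge leaves both, a contradiction.

For the second statement, a module of a module of $S$ is a module of $S$. So a smallest module of $S$ has no module, and it is a two-distance set. ∎

**Lemma 5** (Blokhuis [1]). *We have $\operatorname{iso}(d)\le N(d)$. If an isosceles set $S\subset\mathbb R^d$ has a two-distance module $X$ of affine dimension $k$, then*
$$|S|\le M(k)+N(d-k)\le N(d)-k(d-k).\tag{3}$$

*Proof.* Induct on $d$, starting from $\operatorname{iso}(0)=1$. Note that $k\ge1$. The points equidistant from $X$ form an affine subspace of dimension $d-k$ that contains $S\setminus X$. It meets the affine hull of $X$ in the centre of a sphere through $X$. So $|X|\le M(k)$, and $|S\setminus X|\le N(d-k)$ by induction. The second inequality follows from Lemma 3(b) and the identity
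$$N(k)-1+N(d-k)=N(d)-k(d-k).$$
Finally, by Lemma 4, every isosceles set in $\mathbb R^d$ is covered by (3) or by Lemma 3(a). ∎

## 3. The base of a pyramid

The following is the main assertion of [13, Theorem 1.7].

**Proposition 6.** *Let $n\ge1$, and let $T\subset\mathbb R^n$ have its nonzero squared distances in $\{a,b\}$, where $0<a<b$. Suppose that, for some real $t$, we have $|x|^2+t\in\{a,b\}$ for all $x\in T$. Then $|T|\le N(n)-1$.*

*Proof.* Scale so that $b-a=2$. Put $r=a-t$ and $R=b-t=r+2$, and split $T$ into
$$A=\{x\in T:|x|^2=r\},\qquad B=\{x\in T:|x|^2=R\}.$$
If $A$ or $B$ is empty, then $T$ is spherical and Lemma 3(b) applies. So assume both are nonempty. Then $r\ge0$ and $R\ge2$.

Put $\beta=R-b/2$, so that $\beta<R$. Since $2\langle x,y\rangle=|x|^2+|y|^2-|x-y|^2$, distinct points of $T$ have the following inner products.

| both in $A$ | one in $A$, one in $B$ | both in $B$ |
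|:-:|:-:|:-:|
| $\beta-2$ or $\beta-1$ | $\beta-1$ or $\beta$ | $\beta$ or $\beta+1$ |

For $c\in\mathbb R^B$ write
$$s=\sum_{y\in B}c_y,\qquad m=\sum_{y\in B}c_y\,y,\qquad Q=\sum_{y\in B}c_y\,yy^{\top},$$
and note that $\operatorname{tr}Q=Rs$. For $y,z\in B$ we have $F(y,z)=4(\langle y,z\rangle-\beta)(\langle y,z\rangle-\beta-1)$. Multiplying by $c_yc_z$ and summing, we get from (1)
$$\frac{ab}4\sum_{y\in B}c_y^2=\operatorname{tr}(Q^2)-(2\beta+1)|m|^2+\beta(\beta+1)s^2 .$$
If $Q=0$, then $s=0$ and only the middle term on the right remains. Therefore
$$\text{if } Q=0 \text{ and } (2\beta+1)|m|^2\ge0,\text{ then } c=0.\tag{4}$$

**Case 1: $0\le\beta<1$.** By (4), the symmetric matrices $yy^\top$, $y\in B$, are linearly independent. So $|B|\le\binom{n+1}2$.

Fix $z\in B$ and project $A$ to $z^\perp\cong\mathbb R^{n-1}$. For distinct $x,x'\in A$, the table gives $\langle x,x'\rangle\le\beta-1$ and $\langle x,z\rangle\langle x',z\rangle\ge\beta(\beta-1)$. By (2), their projections have inner product at most
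$$(\beta-1)(1-\beta/R)<0.$$
So $|A|\le n$ by Lemma 3(c), and $|T|\le\binom{n+1}2+n=N(n)-1$.

**Case 2: $\beta<0$ or $\beta\ge1$.** Here $r>0$. Otherwise $0\in T$, so $R=2$ is a squared distance of $T$, which forces $a=2$, $b=4$ and $\beta=0$.

By Lemma 3(b), it suffices to show that the functions $F(\cdot,y)$, $y\in T$, are linearly independent on the inner sphere $|x|^2=r$. Suppose that $\sum_{y\in T}c_yF(x,y)=0$ on this sphere. Taking $x\in A$ and using (1) shows that $c$ vanishes on $A$. For $y\in B$ and $|x|^2=r$ we have $F(x,y)=4(\langle x,y\rangle-\beta)(\langle x,y\rangle-\beta+1)$. So the relation reads
$$x^\top Qx-(2\beta-1)\langle x,m\rangle+\beta(\beta-1)s=0\qquad(|x|^2=r).$$
Comparing $x$ with $-x$ gives $m=0$, because $\beta\ne\frac12$. The quadratic form $x^\top Qx$ is then constant on the sphere, and
$$rQ=-\beta(\beta-1)\,s\,I.$$
Taking traces gives $\bigl(rR+n\beta(\beta-1)\bigr)s=0$. Since $rR>0$ and $\beta(\beta-1)\ge0$, we get $s=0$ and hence $Q=0$. Now $c=0$ by (4). ∎

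The bound on $|B|$ in Case 1 is Musin's [10], and its derivation from (4) is close to the argument of Nozaki and Shinohara [11]. The quadratic polynomials in Case 2 also appear in the proof of [13, Theorem 8.7].

## 4. Large isosceles sets

**Proposition 7.** *Let $d\ge2$, and let $S\subset\mathbb R^d$ be isosceles with*
$$|S|>\max\Bigl\{M(d-1)+3,\ \binom d2+5\Bigr\}.\tag{5}$$
*Then one of the following holds.*

(i) *$S$ is a two-distance set.*

(ii) *$S$ is a spherical two-distance set of affine dimension $d$ together with its centre.*

(iii) *$S=T\cup\{p,q\}$, where $T$ lies in the bisecting hyperplane $H$ of $p$ and $q$, and $T\cup\{p\}$ is a two-distance set.*

In (iii), $T\cup\{p\}$ is what Yi calls a *two-distance pyramid* with base $T$.

*Proof.* Assume that (i) and (ii) fail. Consider any two-distance module of $S$, and let $k$ be its affine dimension.

* If $k=d$, its centre is the only point equidistant from it, so (ii) holds.
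* If $k=d-1$, then (3) gives $|S|\le M(d-1)+3$.
* If $2\le k\le d-2$, then (3) gives $|S|\le N(d)-2(d-2)=\binom d2+5$.

All three are excluded, so $k=1$. A line meets a sphere in at most two points. Hence *every two-distance module of $S$ is a pair*. By Lemma 4 there is such a pair $\{p,q\}$. The set $T=S\setminus\{p,q\}$ lies in its bisecting hyperplane $H\cong\mathbb R^{d-1}$.

*The set $T$ has no module.* Otherwise it has a two-distance module, of some dimension $j$, and we apply (3) in $H$. If $j=d-1$, then $|T|\le M(d-1)+1$. If $1\le j\le d-2$, then $|T|\le N(d-1)-(d-2)=\binom d2+2$. Both contradict (5).

*The set $T\cup\{p\}$ has no module.* Suppose $Z$ is one. Since $Z\cap T$ is not a module of $T$, it is all of $T$ or a single point. So $Z=T$, or $Z=\{p,x\}$ with $x\in T$. In the first case $p$ is equidistant from $T$, so $T$ lies on a sphere in $H$ and $|T|\le M(d-1)$, contradicting (5). In the second case every point of the nonempty set $T\setminus\{x\}$ is equidistant from $\{p,q,x\}$. This isosceles triple is then a two-distance module of $S$ that is not a pair, again a contradiction.

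By Lemma 4, $T\cup\{p\}$ is a two-distance set. ∎

## 5. Proof of Theorem 1

*Lower bound.* The constructions are standard. Two-distance sets are isosceles. A spherical two-distance set $X$ remains isosceles when its centre $o$ is added. If $X$ and $o$ lie in a hyperplane with unit normal $u$, and the radius is $\rho$, we may also add $o\pm\rho u$. Indeed, each added point is equidistant from $X$. The triples $\{x,o,o+\rho u\}$ and $\{x,o,o-\rho u\}$ with $x\in X$ have two sides of length $\rho$. A triple containing both $o+\rho u$ and $o-\rho u$ is isosceles by symmetry. These sets attain $g(d)$, $M(d)+1$ and $M(d-1)+3$.

*Upper bound.* Put $L=\max\{M(d)+1,\ M(d-1)+3\}$. The set $J_d$ shows that
$$M(d)\ge N(d-1)=\binom d2+d.$$
Hence $L\ge\binom d2+5$ for $d\ge4$. The same holds for $d=2$ and $d=3$, since the regular pentagon gives $M(2)\ge5$.

Let $S\subset\mathbb R^d$ be isosceles with $|S|>L$. Then Proposition 7 applies. In case (ii) we would have $|S|\le M(d)+1\le L$. In case (iii), take the midpoint of $p$ and $q$ as origin, and let $\{a,b\}$ contain the nonzero squared distances of $T\cup\{p\}$. Then $|x|^2+|p|^2=|x-p|^2\in\{a,b\}$ for all $x\in T$. Proposition 6, applied in $H$, would give
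$$|S|=|T|+2\le N(d-1)+1\le M(d)+1\le L.$$
So $S$ is a two-distance set, and $|S|\le g(d)$. ∎

## 6. Proof of Theorem 2

We use three known results on two-distance sets, all of which are also used in [13].

1. $g(d)=\binom{d+1}2$ for $9\le d\le21$, and $g(22)=275$. For $9\le d\le21$, every two-distance set of affine dimension $d$ with $g(d)$ points is similar to $J_d$. This is [3, Theorem 1.1 and Corollary 1.2]. For uniqueness when $d=9$, the distance ratio $1:\sqrt2$ assumed there is forced by the Larman–Rogers–Seidel theorem [9].
2. $M(8)=36$ [10].
3. The McLaughlin configuration is, up to similarity, the unique spherical two-distance set with 275 points in $\mathbb R^{22}$; see [4] and [10, Remark 4].

Let $9\le d\le22$. These results give $M(d)=g(d)$ and $M(d-1)=\binom d2$. By Theorem 1, $\operatorname{iso}(d)=g(d)+1$, as claimed.

An isosceles set $S\subset\mathbb R^d$ of this size satisfies (5) and is not a two-distance set. Suppose it falls under Proposition 7(iii), so that $|T|=g(d)-1$. For $d\ge10$ this contradicts $|T|\le g(d-1)=\binom d2$. For $d=9$ we have $|T|=44>N(7)$, so $T$ spans $H$ by Lemma 3(a). Then $T\cup\{p\}$ is a 45-point two-distance set of affine dimension 9. It is similar to $J_9$ and hence spherical. So $T$ lies on a sphere in $H$, contradicting $M(8)=36$.

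Thus (ii) holds: $S$ is a spherical two-distance set of affine dimension $d$ with $g(d)$ points, together with its centre. Results 1 and 3 identify this set. ∎

## References

[1] A. Blokhuis, *Few-distance sets*, CWI Tract 7, Amsterdam, 1984.

[2] T. F. Bloom, *Erdős Problem #503* and its forum thread, erdosproblems.com/503 (as cited in [13]).

[3] B. Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H. Yi and W.-H. Yu, *Johnson optimality and uniqueness for distance ratio $1:\sqrt2$*, arXiv:2610.40367 (2026).

[4] P. Delsarte, J. M. Goethals and J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977), 363–388.

[5] P. Erdős, *Problem E735*, Amer. Math. Monthly 53 (1946), 394.

[6] T. Gallai, *Transitiv orientierbare Graphen*, Acta Math. Acad. Sci. Hungar. 18 (1967), 25–66.

[7] A. Gyárfás and G. Simonyi, *Edge colorings of complete graphs without tricolored triangles*, J. Graph Theory 46 (2004), 211–216.

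[8] Y. J. Ionin, *Isosceles sets*, Electron. J. Combin. 16 (2009), R141.

[9] D. G. Larman, C. A. Rogers and J. J. Seidel, *On two-distance sets in Euclidean space*, Bull. London Math. Soc. 9 (1977), 261–267.

[10] O. R. Musin, *Spherical two-distance sets*, J. Combin. Theory Ser. A 116 (2009), 988–995.

[11] H. Nozaki and M. Shinohara, *On a generalization of distance sets*, arXiv:0906.0199 (2009).

[12] F. Petrov and C. Pohoata, *A remark on sets with few distances in $\mathbb R^d$*, arXiv:1912.08181 (2019).

[13] H. Yi, *Isosceles sets and two-distance sets in Euclidean space*, arXiv:2611.05421 (2026).
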